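\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{subclaim}{Subclaim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Zh}{\widehat Z}
\newcommand{\cy}{\mathrm{cy}}
\newcommand{\cu}{\mathrm{cu}}
\newcommand{\sym}[1]{\langle #1\rangle}

\title{A converse to the Tutte polynomial enumeration of fourientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Backman and Hopkins gave a deletion-contraction axiom under which the fourientations of a graph that avoid prescribed potential cuts and cycles have generating function
\[(k+m)^{r}(k+l)^gT\left(\frac{\alpha k+\beta l+m}{k+m},\frac{\gamma k+l+\delta m}{k+l}\right).\]
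Their axiom admits fourteen cut properties and fourteen cycle properties. We remove the axiom and determine all cut-cycle properties for which the formula holds. It holds if and only if the cut part and the cycle part are each either governed by the minimum or maximum edge, or transitive. Transitivity is a condition on theta graphs for cycles and on three-vertex graphs for cuts. No compatibility between the two parts is needed. We list the cut properties that occur: there are nineteen nontransitive ones and a continuum of transitive ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Graphs in this paper are finite and may have loops and parallel edges. In a \emph{fourientation} $O$ of a graph, each edge is oriented in one of its two directions, unoriented, or bioriented. We write $O^o$, $O^u$ and $O^b$ for the three resulting edge sets. Fix a total order and a reference orientation of the edges. A \emph{cut-cycle property} inspects the potential cuts and cycles of a fourientation one at a time and declares some of them bad. The fourientation is \emph{good} if none is bad (see \S\ref{subsec:notation}). Our starting point is the following theorem of Backman and Hopkins.

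\begin{thm}[{\cite[Theorem 2.13]{BH}}]\label{thm:BH}
Suppose a cut-cycle property satisfies the deletion-contraction axiom \textbf{T2} of \cite[Definition 2.8]{BH}. Then there are $\alpha,\gamma\in\{0,1,2\}$ and $\beta,\delta\in\{0,1\}$ such that, for every graph $G$ of rank $r$ and cyclomatic number $g$,
\begin{equation}\label{eq:main}
\sum_{O\ \mathrm{good}}k^{|O^o|}l^{|O^u|}m^{|O^b|}=(k+m)^{r}(k+l)^g\,T_G\left(\frac{\alpha k+\beta l+m}{k+m},\frac{\gamma k+l+\delta m}{k+l}\right).
\end{equation}
\end{thm}

They also showed that the axiom holds for exactly fourteen cut properties, namely twelve \emph{min-edge} properties and two \emph{weird} ones, and likewise for cycles \cite[Theorems 2.16 and 2.17]{BH}. This describes the reach of one method of proof. It leaves open which properties satisfy \eqref{eq:main}.

We answer that question. Call a property \emph{exact} if \eqref{eq:main} holds for all graphs. Our main result, Theorem~\ref{thm:main}, says that a cut-cycle property is exact if and only if its cut part and its cycle part are each \emph{extremal} or \emph{transitive}. An extremal property consults only the minimum edge, or only the maximum edge. A transitive property forbids one of the two directions of each cycle in a way that is never cyclic on a theta graph, and dually for cuts.

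There are many more exact properties than Theorem~\ref{thm:BH} provides. For instance, one may forbid the potential cuts in which most edges run against the reference orientation, breaking ties by the minimum edge. One may also combine a minimum-edge rule for cuts with a maximum-edge rule for cycles.

In \S\ref{sec:main} we state the theorem, prove that its condition is sufficient, and separate the cut part from the cycle part. In \S\ref{sec:necessity} we prove necessity. The difficulty there is that exactness gives only one total for each graph, and says nothing directly about any single cycle. We choose graphs for which the error in \eqref{eq:main} can be written as a sum of terms of one sign, so that each term must vanish. In \S\ref{sec:special} we list the transitive cut properties explicitly.

\subsection{History}
Stanley~\cite{Stanley} and Las Vergnas~\cite{LV} showed that $T_G(2,0)$ and $T_G(0,2)$ count the orientations with no directed cycle and with no directed cut, respectively. Fourientations were first enumerated by Gessel and Sagan~\cite{GS}. Backman, Hopkins and Traldi~\cite{BHT} refined the min-edge case of Theorem~\ref{thm:BH} to a twelve-variable activity expansion. Bernardi and Fang~\cite{BF} recently proved equidistribution results for subgraphs, orientations and fourientations under connectivity constraints. These papers give sufficient conditions for an enumeration, and to our knowledge no converse to Theorem~\ref{thm:BH} was known.

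For total orientations, a choice of one direction for each cycle is called a signature. Orientations compatible with acyclic signatures were counted by Backman, Baker and Yuen~\cite{BBY}. This was extended to triangulating signatures by Ding~\cite{Ding} and to oriented matroids by Backman, Santos and Yuen~\cite{BSY}. Transitivity is the fourientation form of the three-cycle criterion for such signatures. That criterion appears in \cite{Ding}, where it is credited to Nenashev, and it is a case of Las Vergnas's description of single-element liftings (see \cite{BSY}). Thus Proposition~\ref{prop:signature} is essentially known for total orientations.

The inequality in that proposition is of Sauer--Shelah type, as in Kozma and Moran~\cite{KM}. We take the Gr\"obner basis approach to its equality case from R\'onyai and M\'esz\'aros~\cite{RM}. Lemma~\ref{lem:mix} is a relative of the convolution formula of Kook, Reiner and Stanton~\cite{KRS}, which Gioan~\cite{Gioan} used to combine cut and cycle conditions on orientations. The orders in \S\ref{sec:special} resemble the invariant monomial orders of equivariant Gr\"obner theory~\cite{HKL}.

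\section{Exact properties}\label{sec:main}

\subsection{Notation and terminology}\label{subsec:notation}
Every graph $G$ carries a total order on its edge set $E$ and a reference orientation. Minors inherit both, and isolated vertices are ignored. We write $r(S)$ for the rank of $S\subseteq E$, so that $r=r(E)$ and $g=|E|-r$. Cycles and cuts are always simple. The cycle graph with $n$ edges is $C_n$, and the banana graph with $n$ parallel edges is $B_n$.

A directed cycle is \emph{potential} for a fourientation if each of its edges is bioriented or oriented along it. A directed cut is \emph{potential} if each of its edges is unoriented or oriented along it. No edge lies in both a potential cut and a potential cycle \cite[Lemma 2.4]{BH}.

\begin{definition}
A \emph{cycle property} declares certain fourientations of cycle graphs \emph{bad}. Each bad fourientation must have a potential cycle, and the verdict must be invariant under isomorphisms preserving the order and the reference orientation. A fourientation of $G$ is \emph{good} if none of its restrictions to cycles is bad. A \emph{cut property} is defined in the same way using banana graphs, potential cuts, and contractions to cuts. A \emph{cut-cycle property} is the intersection of a cut property and a cycle property.
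\end{definition}

These are the properties of \cite{BH} subject only to the axiom \textbf{T1}, which says that a bad cut or cycle is potential.

Let $Z(G)$ be the left side of \eqref{eq:main}. The parameters are forced by $Z(B_1)=\alpha k+\beta l+m$ and $Z(C_1)=\gamma k+l+\delta m$. With these values, let $\Zh(G)$ be the right side. The property is \emph{exact} if $Z=\Zh$ for all graphs. Both sides multiply over components, so connected graphs suffice. We regard a cycle property as a cut-cycle property with no bad cuts, and dually. The corank-nullity expansion of $T_G$ gives
\begin{equation}\label{eq:subset}
\Zh(G)=\sum_{S\subseteq E}(k+m)^{|S|}(k+l)^{|E\setminus S|}\,\xi^{\,r-r(S)}\zeta^{\,|S|-r(S)},
\end{equation}
where $\xi=\frac{(\alpha-1)k+\beta l}{k+l}$ and $\zeta=\frac{(\gamma-1)k+\delta m}{k+m}$. For a cycle property $\xi=1$, and for a cut property $\zeta=1$.

Planar duality exchanges $B_n$ with $C_n$ and unoriented with bioriented edges. It turns a cut property into a \emph{dual} cycle property, and the dual of an exact cut property is exact on planar graphs. A general cycle property need not be such a dual, because it may depend on how the edges are arranged around the cycle. We allow this dependence throughout.

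A \emph{pattern} is a set $A$ of edges that are to be oriented, the others being bioriented. The edges in $A$ have \emph{kind} $o$ and the others have kind $b$. A path has kind $o$ if it meets $A$, and kind $b$ otherwise. A directed cycle $\vec C$ and a pattern $A$ determine a fourientation of $C$. We put $\chi(\vec C,A)=1$ if it is bad and $\chi(\vec C,A)=0$ if not. Let $\nu(C,A)$ be the number of bad fourientations of $C$ with pattern $A$. Thus $\nu(C,A)=\chi(\vec C,A)+\chi(-\vec C,A)$ if $A$ meets $C$, and $\nu(C,A)=\chi(\vec C,\emptyset)$ otherwise.

The \emph{sign} of an edge in $\vec C$ is $+$ if $\vec C$ follows its reference orientation, and $-$ if not. The \emph{word} of $(\vec C,A)$ lists the kinds and signs of the edges in increasing order, using the letters $o^\pm,b^\pm$. ``First'' and ``later'' always refer to this order. We call a word bad (good) if every $(\vec C,A)$ with that word is bad (good).

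\subsection{Extremal and transitive properties and the main theorem}

\begin{definition}
Choose a set of letters that does not contain both $b^+$ and $b^-$. The associated \emph{min-edge} property declares a fourientation of a cycle bad if the word of some potential direction begins with a chosen letter. The \emph{max-edge} property uses the last letter instead. A cycle property is \emph{extremal} if it is a min-edge or max-edge property, except that the verdicts on the two orientations of a loop may be exchanged.
\end{definition}

A \emph{theta graph} consists of three internally disjoint paths between two vertices. We call one of the two vertex-to-vertex directions \emph{forward}. For two of the paths, $P\bar Q$ denotes the directed cycle going forward along $P$ and back along $Q$.

\begin{definition}
A cycle property is \emph{antisymmetric} if $\nu(C,A)=1$ for all $C$ and $A$. Given a theta graph and a pattern in which at least two paths have kind $o$, write $P\succ Q$ if $P\bar Q$ is bad. This defines a tournament on the three paths. An antisymmetric property is \emph{transitive} if all these tournaments are transitive.
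\end{definition}

A cut property is extremal, antisymmetric or transitive if its dual is. For cuts, transitivity is therefore a condition on graphs with three vertices.

\begin{thm}\label{thm:main}
A cut-cycle property satisfies \eqref{eq:main} for all graphs if and only if its cut part is extremal or transitive, and its cycle part is extremal or transitive.
\end{thm}

The proof is completed in \S\ref{subsec:finish}.

\subsection{Transitive properties}
The next result concerns a single graph and assumes no invariance.

\begin{prop}\label{prop:signature}
Let $A,B\subseteq E$ be disjoint. Declare every cycle in $B$ bad, and choose one bad direction for every other cycle in $A\cup B$. Let $N$ be the number of fourientations with $O^o=A$ and $O^b=B$ that have no bad potential cycle. Let $F$ be the number of $S\subseteq A$ such that $S\cup B$ is a forest. Then $N\le F$.

Equality holds if every theta graph in $A\cup B$ with at least two paths meeting $A$ has a transitive tournament. It fails if $A\cup B$ is itself such a theta graph and its tournament is cyclic. The dual statements hold for cuts.
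\end{prop}

\begin{proof}
If $B$ contains a cycle then $N=F=0$, so assume that $B$ is a forest. Encode the orientations of $A$ as points $X\in\{\pm1\}^A$. For a cycle $C\subseteq A\cup B$ put
\[f_C=\prod_{e\in C\cap A}(X_e+s_C(e)),\]
where $s_C(e)=\pm1$ is the sign of $e$ in the bad direction of $C$. Then $f_C(X)\ne0$ exactly when that direction is potential. So the quotient of $\mathbb Q[X]$ by all the polynomials $X_e^2-1$ and $f_C$ has dimension $N$. Exactly $F$ monomials are divisible by none of their leading monomials. Hence $N\le F$, with equality if these polynomials form a Gr\"obner basis.

Call two generators \emph{adjacent} if they can be written $hf$ and $hf'$, where the leading monomials of $f$ and $f'$ are coprime. Their S-polynomial is then
\[(\mathrm{LM}(f')-f')\,hf-(\mathrm{LM}(f)-f)\,hf',\]
and both terms lie below the least common multiple of the two leading monomials. Each $X_e^2-1$ is adjacent to every other generator. Moreover $f_C$ and $f_{C'}$ are adjacent if the bad directions agree on $C\cap C'$. By Buchberger's criterion in its chain form \cite[Chapter 2, \S\S9--10]{CLO}, it suffices to join any $f_C$ and $f_{C'}$ by a chain of adjacent generators whose cycles lie in $C\cup C'$.

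Every cycle of $C\cup C'$ is a fundamental cycle of some maximal forest of $C\cup C'$. Two maximal forests that differ by one exchange have a common fundamental cycle. So it is enough to join two fundamental cycles of the same forest. These are edge-disjoint, or they form a theta graph. In the second case at least two paths meet $A$, since $B$ is a forest. If $P_1\succ P_2\succ P_3$ and $P_1\succ P_3$, then $P_1\bar P_3$ agrees with $P_1\bar P_2$ and with $P_2\bar P_3$ on their common edges. This gives the chain.

Now let $A\cup B$ be a theta graph. Consider first the orientations in which some path contains two opposing oriented edges. The number of good ones does not depend on the tournament. Among the remaining orientations, if all three paths meet $A$, then four are good for a transitive tournament and two for a cyclic one. If only two paths meet $A$, these numbers are one and zero. So $N<F$ in the cyclic case.

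The argument applies equally to the bond matroid of $G$, in which two fundamental circuits are again disjoint or form a theta.
\end{proof}

\begin{cor}\label{cor:transitive}
An antisymmetric cut or cycle property is exact if it is transitive. An antisymmetric cycle property that is exact on theta graphs is transitive.
\end{cor}

\begin{proof}
For an antisymmetric cycle property $\zeta=0$. So $Z$ and $\Zh$ are the sums of $N$ and of $F$ over all $(A,B)$, with weight $k^{|A|}m^{|B|}l^{|E\setminus(A\cup B)|}$. Apply Proposition~\ref{prop:signature}, and argue dually for cuts.
\end{proof}

\subsection{Intersections}
Fix a cut-cycle property. The subscripts $\cu$ and $\cy$ refer to its cut part alone and its cycle part alone.

\begin{lemma}\label{lem:mix}
We have
\[Z(G)=\sum_{E=E_1\sqcup E_2\sqcup E_3}(-2k-l-m)^{|E_2|}\,Z_\cy(G|E_1)\,Z_\cu\bigl(G/(E_1\cup E_2)\bigr).\]
The same identity holds with $\Zh$ in place of $Z$ throughout.
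\end{lemma}

\begin{proof}
Let $D,D^*\subseteq E$ be disjoint. Let $f(X)$ depend only on $X\cap D$, and let $f^*(X)$ depend only on $X\cap D^*$. Then
\[\sum_{E=E_1\sqcup E_2\sqcup E_3}(-1)^{|E_2|}f(E_1)f^*(E_3)=f(E)f^*(E).\]
Indeed, moving an edge outside $D$ between $E_1$ and $E_2$ reverses the sign of a term, and so does moving an edge of $D$ between $E_2$ and $E_3$. Only $E_1=D$, $E_3=E\setminus D$ survives.

Given a fourientation $O$, let $f(X)$ and $f^*(X)$ indicate that $X$ contains no bad cycle and no bad cut, respectively. Let $D$ and $D^*$ be the unions of the potential cycles and of the potential cuts. The weighted sum over $O$ gives the first identity.

Given $S\subseteq E$, take $f(X)=\zeta^{|S\cap X|-r(S\cap X)}$ and $f^*(X)=\xi^{r-r(S\cup(E\setminus X))}$. Let $D$ be the union of the cycles in $S$, and $D^*$ the union of the cuts disjoint from $S$. Summing over $S$ as in \eqref{eq:subset} gives the second identity.
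\end{proof}

\begin{prop}\label{prop:split}
A cut-cycle property is exact if and only if both of its parts are exact.
\end{prop}

\begin{proof}
If both parts are exact, apply Lemma~\ref{lem:mix}. Conversely, suppose the intersection is exact. Let $G$ have as few edges as possible such that $d_\cy=Z_\cy(G)-\Zh_\cy(G)$ or $d_\cu=Z_\cu(G)-\Zh_\cu(G)$ is nonzero. Lemma~\ref{lem:mix} gives $d_\cy+d_\cu=0$.

Sorting by the set $U$ of unoriented edges gives $Z_\cy(G)=\sum_Ul^{|U|}Z_\cy(G\setminus U)|_{l=0}$. By \eqref{eq:subset}, the same holds for $\Zh_\cy$. Hence $d_\cy$ does not involve $l$, and dually $d_\cu$ does not involve $m$. So $d_\cy=-d_\cu=ck^{|E|}$ with $c\ne0$, and from now on we count only total orientations. We treat $c>0$. The case $c<0$ is dual, with banana graphs in place of cycle graphs.

Suppose $G$ is not a cycle graph. By minimality, each cycle of $G$ has exactly $2-\gamma$ bad directions. Then at most $T_G(2,\gamma)$ orientations are good for the cycle part. This is trivial for $\gamma=2$, it is Stanley's theorem for $\gamma=0$, and it is Proposition~\ref{prop:signature} for $\gamma=1$. This contradicts $c>0$.

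So $G=C_n$ with $n\ge2$, and the number of its orientations that are good for the cut part is less than $T_{C_n}(\alpha,2)=\alpha^{n-1}+\dots+\alpha+2$. Form $G'$ by subdividing each edge into $M$ edges, consecutive in the order and with the same reference direction. The cycle part affects only two orientations of $G'$. Exactness of the intersection therefore implies that the count for the cut part on $G'$ is within $2$ of $T_{G'}(\alpha,2)$, for every $M$. We show that this is impossible.

We cannot have $\alpha=0$, because the two cyclic orientations of $G$ have no directed cut. If $\alpha=2$, then some directed cut of $G$ is bad. So at most three quarters of the $2^{nM}$ orientations of $G'$ are good, which is too few.

Finally let $\alpha=1$, so that $T_{G'}(1,2)=nM+1$. Draw an arrow $e\to e'$ between two edges if the cut with $e$ clockwise and $e'$ counterclockwise is bad. An orientation is good exactly when its set of clockwise edges is closed under the arrows. An acyclic digraph on $n$ vertices has at least $n+1$ closed sets, so the digraph of $G$ has a directed cycle. If $n=2$, the digraph of $G'$ is strongly connected and has two closed sets. If $n\ge3$, minimality applied to $B_2$ shows that the digraphs of $G$ and $G'$ are tournaments. The latter has a strong component with at least $3M$ vertices, and so has at most $nM-3M+2$ closed sets. Both cases are contradictions for large $M$.
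\end{proof}

\section{The classification of exact cycle properties}\label{sec:necessity}

Throughout this section we fix a cycle property that is exact on planar graphs. We will show that it is extremal or transitive. Its \emph{type} is $(\nu_o,\nu_b)=(2-\gamma,1-\delta)$. Normalize $2k+l+m=1$ with $k,l,m>0$, and put
\[p=k+m,\qquad q=\nu_ok+\nu_bm,\]
so that $1-\zeta=q/p$. A pattern has weight $w(A)=k^im^j$, where $i$ and $j$ are the numbers of edges of kind $o$ and of kind $b$.

A $2$-cycle is \emph{like} if its edges have the same reference direction between its two vertices, and \emph{unlike} otherwise. These are the only two isomorphism classes. A \emph{twin} of an edge is a new parallel edge with the same reference direction, placed next to it in the order.

\subsection{Cycles and theta graphs}
Exactness on a cycle $C$ of length $n$ says that
\begin{equation}\label{eq:C}
\sum_Aw(A)\,\nu(C,A)=qp^{n-1}.
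\end{equation}
In particular $\nu(C,\emptyset)=\nu_b$ and $\nu(C,C)=\nu_o$. Every min-edge property of the same type also satisfies \eqref{eq:C}. So to prove agreement with one on $C$, it suffices to check that its bad words are bad, or that its good words are good.

On a theta graph with $n$ edges, \eqref{eq:subset} gives
\[1-\Zh=(1-\zeta)\Bigl(\sum_Cp^{|C|}-3p^n\Bigr)+(1-\zeta^2)p^n.\]
Let $j$ be the number of bad cycles of a fourientation. The indicator of $j>0$ equals $j-\max(j-1,0)$, and $j\ge2$ forces that no edge is unoriented. Let $\omega(A)$ be the sum of $\max(j-1,0)$ over the fourientations with pattern $A$. Using \eqref{eq:C}, we get
\begin{equation}\label{eq:T}
\sum_Aw(A)\,\omega(A)=(p+q)\,q\,p^{n-2}.
\end{equation}

We use theta graphs with paths $P$, $e$, $Q$, where $e$ is a single edge. For a given pattern put
\[x=\chi(e\bar Q),\qquad y=\chi(e\bar P),\qquad z=\chi(Q\bar P).\]
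A bar over an expression reverses all directions in it, and $\sym f=f+\bar f$. Put $\omega_0=\sym{yz+yx+z\bar x}$. Only orientations that direct each path of kind $o$ consistently contribute to $\omega$. Listing them gives the middle column of the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ccc|l|l}
P&e&Q&\omega&\Delta\\\hline
o&o&o&\omega_0&\sym{y(1-x)(1-z)+xz(1-y)}\\
o&o&b&\omega_0+\sym{xz(1-y)}&\sym{y(1-x)(1-z)}\\
o&b&o&\omega_0+\sym{\bar xy(1-z)}&\sym{(1-\nu_b)y(1-z)+xz(1-y)}\\
b&o&o&\omega_0+\sym{y\bar z(1-x)}&\sym{y(1-x)(1-z-\bar z)+xz(1-y)}\\
o&b&b&\sym{yz+\nu_b(y+z-yz)}&\sym{(1-\nu_b)y(1-z)}\\
b&o&b&\sym{yx+\nu_b(y+x-yx)}&\sym{(1-\nu_b)y(1-x)}\\
b&b&o&\sym{z\bar x+\nu_b(z+\bar x-z\bar x)}&0\\
b&b&b&2\nu_b&0
\end{array}
\]

Say that an edge $e$ \emph{governs} a cycle $C$ if $\nu(C,A)$ equals $\nu_o$ whenever $e\in A$, and equals $\nu_b$ whenever $e\notin A$. When $e$ governs $e\cup Q$, the last column records
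\[\Delta=\nu(P\cup e)+\nu(e\cup Q)\,\nu(P\cup Q)-\omega.\]
Call a pattern \emph{exceptional} if it belongs to the fourth row and has $\nu(P\cup Q)=2>\nu_o$.

\begin{lemma}\label{lem:moves}
Suppose $e$ governs $e\cup Q$. Let $A$ be a pattern such that no exceptional pattern has size $|A|$. Then $\Delta(A)=0$. In particular, for either choice of forward direction:
\begin{enumerate}[label=(\alph*)]
\item if $P$ and $e$ have kind $o$ and $x=0$, then $y\le z$;
\item if $P$ has kind $o$, $e$ has kind $b$, and $\nu_b=0$, then $y\le z$;
\item if $Q$ has kind $o$ and $x=1$, then $z\le y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\nu(e\cup Q)$ depends only on the kind of $e$, and $\nu(P\cup Q)$ does not depend on it. So \eqref{eq:C} and \eqref{eq:T} give
\[\sum_Aw(A)\Delta(A)=qp^{n-1}+q^2p^{n-2}-(p+q)qp^{n-2}=0.\]
Every term in the last column is nonnegative unless the pattern is exceptional. Now extract the coefficient of $k^{|A|}m^{n-|A|}$. Statement (c) in the seventh row holds because $x=1$ forces $y=\nu_b=1$ there.
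\end{proof}

When $Q$ is a single edge $e'$, we often fix the pattern on $P$ and use subscripts for the remaining kinds. Thus $y_o,y_b$ refer to the kind of $e$, and $z_o,z_b$ to the kind of $e'$. In $x_{ob}$, the edge $e$ has kind $o$ and $e'$ has kind $b$.

\subsection{The type $(1,1)$}

\begin{lemma}\label{lem:antisym}
If the type is $(1,1)$, then the property is antisymmetric.
\end{lemma}

\begin{proof}
Here $q=p$. Let $C=P\cup e$ have length $n\ge2$, and let $Q$ be a twin of $e$, so that $z_o=y_o$ and $z_b=y_b$. Put $t=x_{ob}+\bar x_{bo}$. This counts the bad states of the twins in which one is bioriented and the other is oriented forward. By \eqref{eq:C} we have $t+\bar t=2$, and the multiset $\{t,\bar t\}$ is the same for all like $2$-cycles.

Take the weighted sum of $\omega$ over the four choices of kinds for the twins. If $P$ has kind $o$, the result is
\[2p\sym{ky_o+my_b}-km\sym{(2-t)y_o(1-y_b)}.\]
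If $P$ has kind $b$, the result is $2p(k\sym{y_o}+m)+k^2y_o\bar y_o$. By \eqref{eq:C}, the first summands account for the right side of \eqref{eq:T}. Hence
\begin{equation}\label{eq:twin}
km\sum_{\emptyset\ne A\subseteq P}w(A)\,\sym{(2-t)y_o(1-y_b)}=
\begin{cases}k^2m^{n-1}&\text{if }\nu(C,\{e\})=2,\\0&\text{otherwise.}\end{cases}
\end{equation}

\medskip\noindent\textbf{Case I: $\{t,\bar t\}=\{0,2\}$.}
The left side of \eqref{eq:twin} has even coefficients, so it vanishes. Thus $y_o\le y_b$ in any direction with $t=0$. This also holds when $P$ has kind $b$, since then $y_b=1$.

Add a twin to every edge of $C$. The good states of one pair of twins have total weight $1-p^2$. Say that a good state \emph{offers $b$} if it has a bioriented edge. Otherwise, say that it \emph{offers $o$ along $\vec C$} if it has an edge oriented along $\vec C$. The states offering $b$ have weight $2m(1-p)$. Those offering $o$ along $\vec C$ have weight $2k(1-p)$, and those offering $o$ in both directions have weight $k^2$.

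If a good state has both a bioriented edge and an edge oriented along $\vec C$, then $t=0$ in that direction. The oriented edge can then be ignored, because $y_o\le y_b$. So when all pairs are in good states, some copy of $\vec C$ is bad exactly when every pair makes an offer along $\vec C$ and the offered pattern is bad. Inclusion-exclusion over the two directions, together with \eqref{eq:C}, gives
\[Z=(1-p^2)^n-(2p(1-p))^n+\sum_{A:\ \nu(C,A)=2}k^{2|A|}\bigl(2m(1-p)\bigr)^{n-|A|}.\]
By \eqref{eq:subset}, the first two terms equal $\Zh$. So $\nu(C,A)\le1$ for all $A$, and \eqref{eq:C} forces equality.

\medskip\noindent\textbf{Case II: $t=\bar t=1$.}
First let $n\ge3$, and let $\vec C$ be the direction that is bad when all edges have kind $o$. By \eqref{eq:twin}, removing an edge from a bad pattern leaves it bad if at least two edges remain. So $\chi(\vec C,A)=1$ whenever $|A|\ge2$. If $\chi(\vec C,\{d\})=0$ for some $d$, then \eqref{eq:twin} gives $\nu(C,\{e\})=2$ for every $e\ne d$. Then \eqref{eq:C} gives $2(n-1)\le n$, which is false. So $\vec C$ is bad for every pattern, and by \eqref{eq:C} the other direction is good for every nonempty pattern.

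It remains to treat a $2$-cycle $e\cup e'$. We claim that some theta graph containing a copy of it has $|P|=3$ and $y\ne z$ when $P$ has kind $o$. Suppose not. If the $2$-cycle is like, then moving one edge of a $4$-cycle in the order never changes its bad direction. If it is unlike, we get the same conclusion by moving and reversing the edge twice. So the bad direction of a $4$-cycle does not depend on the order. But a $4$-cycle with alternating reference orientation has a reflection that preserves this orientation and reverses direction. This contradiction proves the claim.

Choose the forward direction so that $y=\bar z=1$ and $\bar y=z=0$ whenever $P$ has kind $o$. Modulo $m^3$, equation \eqref{eq:T} reads
\[p^3\bigl(2x_{oo}k^2+(2+x_{ob}+x_{bo})km+2m^2\bigr)\equiv2p^5.\]
So $x_{ob}=x_{bo}=1$. By \eqref{eq:C}, $\bar x_{ob}=\bar x_{bo}=0$, as required.
\end{proof}

\subsection{Cycles of length two}
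In type $(0,0)$ nothing is bad, by \eqref{eq:C}. From now on the type is $(1,0)$, $(2,0)$, $(0,1)$ or $(2,1)$.

\begin{lemma}\label{lem:governed}
Every $2$-cycle is governed by one of its edges.
\end{lemma}

\begin{proof}
By \eqref{eq:C}, the values of $\nu$ on the two mixed patterns add up to $\nu_o+\nu_b$. If this sum is $1$ or $3$, the values must be $\nu_o$ and $\nu_b$, and we are done. So assume the type is $(2,0)$.

An \emph{arc} is an edge together with a direction. For a $2$-cycle, let $L$ be the set of arcs $\vec e$ such that the directed cycle through $\vec e$ is bad when only $e$ has kind $o$. Let $H$ be the set of arcs $\vec e$ such that this directed cycle is good when only $e$ has kind $b$. Both sets have two elements, and there are three possibilities.
\begin{itemize}
\item The cycle is governed: $L=H$ consists of both arcs of one edge.
\item The cycle is \emph{one-way}: $L$ and $H$ are the two directions of the cycle.
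\item The cycle is \emph{crossed}: $L=H$ consists of two arcs with the same tail.
\end{itemize}

\begin{subclaim}\label{sub:one}
Like $2$-cycles are not crossed. Either all $2$-cycles are governed, or the unlike ones are one-way.
\end{subclaim}

\begin{proof}
On $B_3$, the right side of \eqref{eq:T} is $6k^3+8k^2m+2km^2$. The coefficient of $km^2$ says that exactly two arcs belong to two of the three sets $L$. In the third row of the table we have $z=\bar z=1$, so
\[\omega=6-2\sym{(1-x)+(1-y)}+\sym{(1-x)(1-y)}.\]
The coefficient of $k^2m$ therefore says that exactly two arcs belong to two of the three sets $H$.

Give the edges $1<2<3$ the same reference direction. If like cycles were crossed, three arcs would be repeated. So they are not.

Now reverse the reference direction of edge $2$. The cycles $12$ and $23$ are unlike, and the isomorphism between them exchanges the two vertices. If they are crossed, they share no arc of $L$ or $H$. This forces $L=H$ for the cycle $13$, and forces this set to be a directed cycle, which is impossible. If they are governed, then the set $L$ of the cycle $13$ must consist of both arcs of edge $1$ or both arcs of edge $3$. So like cycles are governed too.
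\end{proof}

Put $W(\vec C)=\sum_Aw(A)\chi(\vec C,A)$.

\begin{subclaim}\label{sub:two}
Let $e\cup e'$ be one-way, with $e\bar e'$ good for the mixed patterns, and let $P$ complete it to a theta graph. Then $W(e\bar P)\le W(e'\bar P)$. If equality holds, then for every pattern on $P$ we have $y_o=z_o$, $y_b=z_b$, $y_b\le y_o$ and $\bar y_b\le\bar y_o$.
\end{subclaim}

\begin{proof}
Put $Y=ky_o+my_b$ and $Y'=kz_o+mz_b$. For any pattern on $P$, the weighted sum of $\omega$ over the kinds of $e,e'$ equals $k\sym{Y+Y'}+p(Y'+\bar Y)-D$, where
\begin{align*}
D={}&k^2z_o(1-y_o)+km\,z_b(1-y_o)+m^2z_b(1-y_b)\\
&+k^2\bar y_o(1-\bar z_o)+km\,\bar y_b(1-\bar z_o)+m^2\bar y_b(1-\bar z_b).
\end{align*}
By \eqref{eq:C}, both $\sym Y$ and $\sym{Y'}$ have weighted sum $2kp^{|P|}$ over the patterns on $P$. So \eqref{eq:T} becomes
\[p\,\bigl(W(e'\bar P)-W(e\bar P)\bigr)=\sum_{A\subseteq P}w(A)D\ge0.\]
If equality holds, every $D$ vanishes. Then $z_o\le y_o$ and $z_b\le y_b$, and these are equalities because the values of $W$ agree. The barred quantities agree for the same reason. The terms in $km$ now give the two inequalities.
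\end{proof}

Suppose that unlike cycles are one-way. We derive a contradiction from triangles. Changing an edge from kind $b$ to kind $o$ preserves badness. To see this, add a twin, and apply Lemma~\ref{lem:moves}(b) or Subclaim~\ref{sub:two} according as like cycles are governed or one-way.

For a directed triangle $\vec C$, let $i(\vec C)$ be the number of bad patterns of size one. By \eqref{eq:C}, the two directions together have two bad patterns of size one and four of size two. The monotonicity just proved then forces
\[i(-\vec C)=2-i(\vec C),\qquad W(\vec C)=k^3+(i+1)k^2m+ikm^2.\]
In particular, the family of bad patterns of $\vec C$ is never invariant under a nontrivial rotation of the three edges.

A direction of an unlike cycle gives both edges the same sign. Assume by symmetry that this sign is $+$ for the direction that is good on the mixed patterns. A \emph{flip} changes the sign of one edge of $\vec C$ from $+$ to $-$ and moves that edge anywhere in the order. By Subclaim~\ref{sub:two}, a flip does not decrease $i$. If it preserves $i$, it preserves the family of bad patterns.

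Suppose $\vec C$ has exactly one negative edge and $i(\vec C)=0$. Make that edge positive and place it either first or last. The two resulting triangles have $i=0$ and the same bad patterns as $\vec C$. They are also isomorphic by a nontrivial rotation, which is a contradiction. So $i\ge1$ when there is one negative edge. By reversal, $i\le1$ when there are two. Flips connect these two classes, so $i=1$ on both.

Now start with edges $1<2<3$ of signs $+,+,-$. Flip edge $1$ and place it last, then make edge $3$ positive without moving it. The family of bad patterns is unchanged, and the result is isomorphic to the original triangle by a nontrivial rotation. This is again a contradiction. By Subclaim~\ref{sub:one}, all $2$-cycles are governed.
\end{proof}

\begin{lemma}\label{lem:first}
Either every $2$-cycle is governed by its first edge, or every $2$-cycle is governed by its last edge.
\end{lemma}

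\begin{proof}
Otherwise like and unlike cycles are governed from opposite ends. Take $B_3$ with the reference direction of the middle edge opposite to that of the other two. Its edges can be labelled so that $e$ governs $e\cup Q$, $Q$ governs $Q\cup P$, and $P$ governs $P\cup e$. No pattern is exceptional. If $\nu_b=0$, the kinds $(P,e,Q)=(o,b,b)$ give $\Delta=\nu_o>0$. If $\nu_b=1$, the kinds $(b,o,o)$ give $\Delta=1$. Both contradict Lemma~\ref{lem:moves}.
\end{proof}

\subsection{Longer cycles}

\begin{lemma}\label{lem:long}
If first edges govern the $2$-cycles, then the property agrees with a single min-edge property on all cycles of length at least two.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:moves} applies whenever $Q$ is a single edge later than $e$. By \emph{postponing} an edge we mean replacing it by a later edge of the same kind and arbitrary sign.

We use the following observation three times. Let $d$ be an edge of sign $\epsilon$ in a directed cycle. By postponing the other edges one at a time, we can reach every order in which $d$ is first, with any signs on the other edges. Up to isomorphism, this gives every directed cycle of that length whose first edge has sign $\epsilon$.

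\medskip\noindent\textbf{Types $(1,0)$ and $(2,0)$.}
Fix a length $n\ge2$. There are no exceptional patterns with $|Q|=1$. In type $(1,0)$ this is because \eqref{eq:C} allows only one bad fourientation with a single edge of kind $o$.

By \eqref{eq:C}, some directed $n$-cycle with a single edge of kind $o$ is bad. By (b), postponing the other edges preserves badness. So for some sign $\epsilon$, all words $o^\epsilon b\cdots b$ are bad. By (b) with a twin of kind $o$, every word beginning with $o^\epsilon$ is bad. If $\nu_o=2$, apply (c), where $Q$ is the first edge of such a word and $e$ is an earlier edge with letter $o^{-\epsilon}$. This shows that the words beginning with $o^{-\epsilon}$ are bad too. So on $n$-cycles the property is a min-edge property.

\medskip\noindent\textbf{Type $(0,1)$.}
Fix $n\ge4$. An exceptional pattern with $|Q|=1$ has size two. By \eqref{eq:C}, some directed $n$-cycle with a single edge of kind $b$ is bad. By (a), postponing the other edges preserves badness. So for some $\epsilon$, all words $b^\epsilon o\cdots o$ are bad. By (a) with a twin of kind $b$, every word that begins with $b^\epsilon$ and has at least two letters $o$ is bad.

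Suppose a directed cycle $\vec C$ beginning with $b^\epsilon$ is good for a pattern $\{d\}$. For each edge $e$ other than $d$ and the first edge, (a) fails when a twin of $e$ is added. That theta graph must have an exceptional pattern, which means $\nu(C,\{e\})=2$. Then \eqref{eq:C} gives $2(n-2)\le n-1$, which is false. So on $n$-cycles the property is a min-edge property.

\medskip\noindent\textbf{Comparing lengths in these three types.}
Let $C=P\cup e$ be any cycle of length at least two, with first edge $e$. Add a path $Q$ of three edges, placed immediately after $e$ in the order. The cycles $e\cup Q$ and $P\cup Q$ have length at least four. So $e$ governs $e\cup Q$, and no pattern is exceptional. Choose the kinds and signs on $Q$ so that $Q$ has kind $o$ and $z=1$. By (c), if the letter of $e$ is a bad first letter for $4$-cycles, then $y=1$. So $C$ follows the same min-edge rule as the $4$-cycles.

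\medskip\noindent\textbf{Type $(2,1)$.}
There are no exceptional patterns. By (c), postponing an edge of kind $o$ preserves goodness. By \eqref{eq:C}, each cycle has exactly one good fourientation with a single edge of kind $b$. Hence for each $n\ge2$ these are precisely the words $b^{\epsilon_n}o\cdots o$, for some sign $\epsilon_n$. This settles $n=2$. Put $\epsilon=\epsilon_2$. By (c) with a twin of kind $o$, changing a letter $b^{-\epsilon}$ to $o$ preserves goodness. Since words $o\cdots o$ are bad, $\epsilon_n=\epsilon$ for all $n$.

Let $n=3$. By the last two facts, a good triangle with two edges of kind $b$ either begins with $b^\epsilon$ or has word $o\,b^\epsilon b^\epsilon$. If the second and third edges have opposite signs, the latter word occurs in neither direction. By \eqref{eq:C} there are two good fourientations with two edges of kind $b$, so both of those beginning with $b^\epsilon$ are good. Any word beginning with $b^\epsilon$ and having one letter $o$ arises from such a word by choosing the sign of that letter. This preserves goodness, being a case of postponing. So triangles follow the min-edge rule.

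Now let $n\ge4$, and use induction. Let $\vec C$ begin with $b^\epsilon$ and contain an edge of kind $o$. Write $\vec C=Q\bar P$, where $Q$ is a path of two edges that has kind $o$ and avoids the first edge. Add an edge $e$ of kind $o$, placed immediately after the first edge. Then $e$ governs the triangle $e\cup Q$, and $x=1$. By induction $y=0$. So (c) gives $z=0$, which says that $\vec C$ is good.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:split} we may treat the two parts separately.

Min-edge properties satisfy \textbf{T2} by \cite[Theorem 2.16]{BH}, so they are exact by Theorem~\ref{thm:BH}. Reversing the order gives the max-edge properties. A loop lies in no other cycle, so exchanging the verdicts on its orientations does not change $Z$, and dually for an isthmus. Thus extremal properties are exact. Transitive properties are exact by Corollary~\ref{cor:transitive}.

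Conversely, take a cycle property that is exact on planar graphs. In type $(1,1)$ it is transitive, by Lemma~\ref{lem:antisym} and Corollary~\ref{cor:transitive}. In type $(0,0)$ it is the trivial min-edge property. In the other types, Lemmas~\ref{lem:first} and~\ref{lem:long} show that it is a min-edge or max-edge property of its own type on cycles of length at least two. Hence it is extremal. For an exact cut property, apply this to its dual.
\end{proof}

\section{Specializations}\label{sec:special}

\subsection{The list of exact cut properties}
The extremal properties of types $(0,0)$, $(2,0)$, $(0,1)$, $(2,1)$ and $(1,0)$ number $1$, $2$, $4$, $4$ and $8$, respectively. These nineteen are the nontransitive exact cut properties. We now list the transitive ones.

A cut property depends only on words, now in the letters $o^\pm$ and $u^\pm$, where $u$ stands for unoriented. Call a word \emph{proper} if it has at least two letters and at least one $o$. Let $n_o$ be the number of letters $o^+$ minus the number of letters $o^-$, and define $n_u$ similarly. A \emph{test} is a function on words of one of two forms.
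\begin{itemize}
\item A \emph{degree test} is a real linear form $\lambda n_o+\mu n_u$.
\item An \emph{edge test} is given by a nonempty set $K\subseteq\{o,u\}$, signs $\phi_\kappa=\pm1$ for $\kappa\in K$, and a choice of ``first'' or ``last''. If the first (last) letter with kind in $K$ is $\kappa^\pm$, its value is $\pm\phi_\kappa$. If there is no such letter, its value is $0$.
\end{itemize}

\begin{thm}\label{thm:list}
An antisymmetric cut property is transitive if and only if there is a list of at most four tests, ending in an edge test with $o\in K$, such that a proper word is bad exactly when its first nonzero test is positive.
\end{thm}

\begin{proof}
Regard a word as a formal sum of signed letters at distinct rational positions. Call a proper word \emph{positive} if it is bad. This depends only on its order type, and exactly one of $\pm v$ is positive. Transitivity says the following: if $a,b,c$ are nonempty words with disjoint positions and $a-b$, $b-c$, $c-a$ are proper, then these three are not all positive.

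Once the kinds of finitely many positions are fixed, each test has the same sign as some linear functional. The three differences sum to zero, so any list of tests gives a transitive property. For the converse, assume transitivity. Here a twin of a letter means an equal letter at a new adjacent position.

\medskip\noindent\emph{Step 1: sums.}
Let $v,v'$ be positive words whose common positions carry opposite letters, and suppose $v+v'$ is proper. We claim that $v+v'$ is positive. If some letters cancel and neither word cancels completely, this is transitivity.

If nothing cancels, choose letters $x$ of $v$ and $y$ of $v'$ of kind $o$, and twins $x',y'$. Placing both twins on the left or both on the right gives opposite words $d=x-x'+y-y'$. So we may assume that $d$ is positive. Two applications of transitivity show that
\[v+v'=\bigl((v-x+x')+d\bigr)+(v'-y+y')\]
is positive.

Finally, suppose that $v$ cancels completely and $-(v+v')$ is positive. Adding $v$ to it, the previous case makes $-v'$ positive, which is false.

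\medskip\noindent\emph{Step 2: real weights.}
Fix finitely many positions, each with a kind. Suppose positive words $v_1,\dots,v_M$ on them, with repetitions allowed, sum to zero. At each position, pair the occurrences of sign $+$ with those of sign $-$, and move each pair to a twin position of its own. This changes no order type.

Choose two letters $x,y$ of $v_1$, at least one of kind $o$. Replace them in $v_1$ by twins $x',y'$, placed so that $x'-x+y'-y$ is not positive. Every partial sum now contains $x'$ and $y'$, so it is proper, and it is positive by Step~1. But the full sum is $x'-x+y'-y$, a contradiction.

By Gordan's theorem, the positions therefore have real weights such that a proper word is positive exactly when its signed weight is positive.

\medskip\noindent\emph{Step 3: invariant weights.}
Apply Step~2 to arbitrarily long sequences of positions of alternating kinds. Then use Ramsey's theorem and compactness, as in the usual construction of order indiscernibles \cite[\S5.2]{Marker}. We obtain an ordered real vector space $V$ and maps $c_o,c_u\colon\mathbb Q\to V$ with two properties. First, a proper word is positive exactly when its signed weight in $V$ is positive. Second, the sign of any real linear combination of values $c_\kappa(i)$ is unchanged when an increasing map is applied to the indices. Write $v\gg v'$ if $|v|>n|v'|$ for all $n$.

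A nonconstant $c_\kappa$ is strictly monotone. For $i<j<i'<j'$, the comparison between $|c_\kappa(j)-c_\kappa(i)|$ and $|c_\kappa(j')-c_\kappa(i')|$ does not depend on the indices. Subdividing the interval with the larger increment shows that the comparison is $\gg$ or $\ll$. Put $d_\kappa=c_\kappa(2)$ in the first case and $d_\kappa=c_\kappa(-1)$ in the second. If $c_\kappa$ is constant, let $d_\kappa$ be its value.

Use only positions in $(0,1)$, and put $\varepsilon_\kappa(i)=c_\kappa(i)-d_\kappa$. For nonconstant $c_\kappa$, these elements have constant sign. They are totally ordered by $\gg$, either in the order of their positions or in the reverse order.

Suppose neither $c_o$ nor $c_u$ is constant. For $i\ne j$, the comparison of the magnitudes of $\varepsilon_o(i)$ and $\varepsilon_u(j)$ depends only on whether $i<j$. It must be $\gg$ or $\ll$, since otherwise two different $\varepsilon_o(i)$ would have comparable magnitudes. So either one kind always dominates the other, or the earlier position always dominates, or the later one does. In every case, the nonzero $\varepsilon_\kappa(i)$ form one block, or two blocks of which one dominates the other. The sign of the contribution of a block to the weight of a word is an edge test.

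By the same invariance, each nonzero element of the span of $d_o,d_u$ either dominates a whole block or is dominated by it. This span has a basis of at most two positive elements, with $v_1\gg v_2$ if there are two. The coordinates of $n_od_o+n_ud_u$ in this basis are degree tests. Sorting the basis elements and the blocks by dominance gives the required list. Finally, $c_o$ is not constant, because the word $o^+o^-$ is proper. So some edge test has $o\in K$, and any tests after it can be dropped.
\end{proof}

\begin{example}
The six transitive properties in \cite{BH} consist of a single ``first'' edge test. The four min-edge ones have $K=\{o,u\}$, and the two weird ones have $K=\{o\}$. The degree test $n_o+\lambda n_u$, followed by an edge test with $o\in K$, gives a different exact property for each real $\lambda$. For every transitive cut property we have $\xi=0$ in \eqref{eq:subset}. So when $2k+l+m=1$ and $G$ is connected, $Z(G)$ is the probability that $G$ stays connected if each edge fails independently with probability $k+l$.
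\end{example}

\subsection{Cycle properties that depend on the arrangement}
By duality, Theorem~\ref{thm:list} also lists the transitive cycle properties that depend only on words. There are others.

\begin{example}\label{ex:height}
Declare fully bioriented cycles bad. For any other pattern, let $h(\vec C)$ be the number of positive edges minus the number of negative edges. If $h\ne0$, declare $\vec C$ bad when $h>0$. If $h=0$, assign heights to the vertices so that each reference arc rises by one. Take the first edge among those touching the maximum height, and declare $\vec C$ bad if this edge is positive.

A cyclic tournament on a theta graph would force $h=0$ on all three cycles. The heights would then be defined on the whole theta graph. The rule would there be a min-edge rule, for the order by decreasing height with ties broken by the given order. Such a rule is transitive, which is a contradiction. So the property is transitive, and hence exact.

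Now let edges $1,3$ be positive and edges $2,4$ be negative. The directed cycle that visits them as $3,1,2,4$ is bad, while the one that visits them as $1,3,2,4$ is good.
\end{example}

\subsection{Future work}
Theorem~\ref{thm:main} characterizes cycle properties such as Example~\ref{ex:height}, but we have no explicit list of them in the style of Theorem~\ref{thm:list}. We have also kept the prefactor $(k+m)^r(k+l)^g$ of Theorem~\ref{thm:BH} fixed. Classes counted with a different prefactor, such as the one obtained by forbidding only fully oriented directed cycles, are not classified here.

\end{document}
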